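\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ga}{\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\tO}{\tilde O}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{On the completion of nets of small deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when a net of order $n$ and deficiency $m$ can be completed to an affine plane. Bruck showed that this is possible once $n$ exceeds a quartic polynomial in $m$, and in 1991 Metsch replaced the quartic by a cubic. We show that the exponent $3$ is not optimal: there are absolute constants $c$ and $\delta>0$ such that $n>cm^{3-\delta}$ suffices for every net. The proof finds large cliques in the associated strongly regular graph, and then rules out points that lie on too few of them. As a consequence, if $n$ is large and is not the order of a projective plane, then there are fewer than $n-n^{1/3+\varepsilon}$ mutually orthogonal Latin squares of order $n$, for an absolute constant $\varepsilon>0$.
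\end{abstract}

\section{Introduction and statement of results}

A \emph{net} of order $n$ and degree $k$ is a set $X$ of $n^2$ points, with a family of subsets called lines, for which the following hold.
\begin{itemize}
\item[(i)] Every line has $n$ points.
\item[(ii)] The lines are divided into $k$ parallel classes, each of which partitions $X$.
\item[(iii)] Two lines from different classes have exactly one common point.
\end{itemize}
A net of degree $k\ge3$ is equivalent to $k-2$ mutually orthogonal Latin squares of order $n$. The number $m=n+1-k$ is the \emph{deficiency}. Nets of deficiency $0$ are affine planes, and a net can be \emph{completed} if it becomes an affine plane when further lines are added.

Call two points adjacent if no line contains both. This gives a strongly regular graph $\Ga$ with $n^2$ vertices, valency $m(n-1)$, least eigenvalue $-m$, and
\[ \lambda=n+m(m-3),\qquad \mu=m(m-1); \]
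see \cite{BVM} for background. To complete the net is to partition the edges of $\Ga$ into cliques of order $n$. Bruck \cite{Bruck} proved that this can be done when $n$ exceeds a polynomial of degree four in $m$. In the other direction, Bruen \cite{Bruen} constructed nets of order $p^2$ and deficiency $p$ or $p-1$ which cannot be completed. Metsch lowered the degree to three.

\begin{theorem}[\cite{Metsch}]\label{old}
A net of order $n$ and deficiency $m$ can be completed if $3n>8m^3-18m^2+8m+4$.
\end{theorem}

Metsch's proof is based on claws and cliques, as are those of Bruck and of Bose \cite{Bose}. Guo, Koolen, Markowsky and Park \cite{GKMP} developed this method for pseudo-generalized quadrangles, and Koolen, Lv, Markowsky and Park \cite{KLMP} extended it to all strongly regular graphs; see also \cite{BW}. Each of these arguments needs $\lambda$ to be at least of order $m\mu$, which for nets is $m^3$. To our knowledge the exponent in Theorem \ref{old} has not been lowered since. We prove the following.

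\begin{theorem}\label{new}
There are absolute constants $c$ and $\delta>0$ such that every net of order $n$ and deficiency $m$ with $n>cm^{3-\delta}$ can be completed.
\end{theorem}

This improves the upper bound on the number $N(n)$ of mutually orthogonal Latin squares of order $n$, for instance for all large orders excluded by the Bruck--Ryser theorem \cite{BR}.

\begin{corollary}\label{cor}
There is an $\varepsilon>0$ such that $N(n)<n-n^{1/3+\varepsilon}$ for every sufficiently large $n$ which is not the order of a projective plane.
\end{corollary}

Section 2 contains the proofs, and Section 3 discusses the limits of the method.

\section{Proofs}

{\bf Proof of Theorem \ref{new}}

Suppose the theorem is false. Then for each $i$ there is a net with $n>im^{3-1/i}$ which cannot be completed. By Theorem \ref{old}, along this sequence
\[ m\to\infty,\qquad n=m^{3+o(1)}. \]
We derive a contradiction in a series of lemmas, passing to subsequences when convenient. We write $f\ls g$ if $f\le m^{o(1)}g$, uniformly in the points, lines and cliques involved, and $\tO(g)$ for a quantity whose absolute value is $\ls g$. The symbol $\|\cdot\|$ is the Euclidean norm of a vector or tensor and the operator norm of a matrix. The Frobenius norm is $\|\cdot\|_F$, and $\circ$ is the entrywise product. For a matrix $H$, the submatrix on rows $S$ is $H_S$, and that on rows $S$ and columns $T$ is $H_{ST}$.

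Let $A$ be the adjacency matrix of $\Ga$, and put $G=A+mI$ and $\beta=(m-1)/n$. If $M$ is the line-point incidence matrix, then $M^TM=nI+J-G$, and $MM^T$ has eigenvalues $kn$, $n$, $0$. Let $P$ be the orthogonal projection onto the $n$-eigenspace of $M^TM$. Then $P\one=0$ and
\begin{equation}\label{G}
G=n(I-P)+\beta J,\qquad GP=0,\qquad G^3=n^2G+(m+1)n\mu J.
\end{equation}
In particular $G$ is the Gram matrix of some vectors $u_x$, $x\in X$. Since $G\circ G=G+\mu I$, we have $\|\sum_xg(x)u_xu_x^T\|_F^2=\mu\|g\|^2$ whenever $g=Pg$. By Cauchy--Schwarz,
\begin{equation}\label{krein}
\|P\phi\|\le m\|R\|_F\qquad\text{if }\phi(x)=u_x^TRu_x\text{ for all }x.
\end{equation}
This use of the entrywise square is the idea behind the Krein conditions (see \cite{BVM}). It was also used to find cliques in \cite{JMTZ}.

For a clique $K$ put $e_K=n-|K|\ge0$, $g_K=P1_K$ and $\bar a_K=\beta|K|$. Let $s_K(x)$ be the number of lines through $x$ that miss $K$, and put $\xi_K(x)=s_K(x)-e_K$. If $x\notin K$ has $a_K(x)$ neighbours in $K$, then $\xi_K(x)=a_K(x)+1-m$. From \eqref{G} we get
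\begin{equation}\label{g}
ng_K=-(\xi_K+\beta e_K),\qquad \|g_K\|^2=|K|ke_K/n^2\le e_K.
\end{equation}
Thus $ng_K=\bar a_K-a_K$ off $K$, and $g_K=ke_K/n^2$ on $K$. Our first lemma says that a maximal clique is small or nearly of order $n$. A result of this kind, with a different proof, appears in \cite{GKP}.

\begin{lemma}\label{gap}
If $K$ is a maximal clique with $|K|\ge6m^2$, then $e_K\le32m^4/n$.
\end{lemma}

\begin{proof}
Let $\bar u$ be the mean of the $u_y$ with $y\in K$. Put $R_K=\sum_{y\in K}(u_y-\bar u)(u_y-\bar u)^T$ and $\phi_K(x)=u_x^TR_Ku_x$. Then $\|R_K\|_F^2\le m^2|K|$. Also $\phi_K=a_K-a_K^2/|K|$ off $K$, and $\phi_K=(m-1)^2(1-1/|K|)$ on $K$. Hence
\[ \phi_K=G1_K-\kappa_K1_K+h_K-(\bar a_K^2/|K|)\one, \]
where $\kappa_K$ is a constant within $m^2$ of $|K|$, and
\[ h_K=\frac n{|K|}(a_K+\bar a_K)g_K\ \text{ off }K,\qquad h_K=0\ \text{ on }K. \]
Maximality gives $a_K\le\mu$, so $a_K+\bar a_K\le m^2$. By \eqref{g},
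\[ \sum_{x\notin K}g_K(x)^2=(1-ke_K/n^2)\|g_K\|^2\le(2|K|/n)\|g_K\|^2. \]
Therefore $-\ip{\phi_K}{g_K}\ge(|K|-3m^2)\|g_K\|^2$, and \eqref{krein} yields $|K|\,\|g_K\|^2\le4m^4$. As $k\ge n/2$, this gives $|K|^2e_K\le8m^4n$. If $|K|\le n/2$ we obtain $|K|\le4m^2$, which is false. So $|K|>n/2$, and the bound follows.
\end{proof}

Following Bruck, we call the maximal cliques with at least $6m^2$ points \emph{grand}. From now on $K,K'$ denote grand cliques. Thus $e_K\ls m$, and the last proof shows that
\begin{equation}\label{rho}
ng_K=P(\rho_K-\phi_K),\quad\text{where }\rho_K=(n-\kappa_K)g_K+h_K\text{ satisfies }|\rho_K|\le4m^2|g_K|.
\end{equation}
An edge is \emph{loose} if it lies in no grand clique, and $\Ga^0(x)$ is the set of loose neighbours of $x$. Any point has at most $\mu$ loose neighbours in a given grand clique. Let $m-j(x)$ be the number of grand cliques through $x$. We call $x$ \emph{good} if $j(x)=0$ and \emph{bad} otherwise, and write $Y$ and $Z$ for the sets of good and bad points.

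\begin{lemma}\label{basic}
Two grand cliques share at most one point, and $j(x)\ge0$ for all $x$. No loose edge joins two good points, and $Z\neq\emptyset$.
\end{lemma}

\begin{proof}
Two points of $K$ have $\lambda-|K|+2\le2m^2$ common neighbours outside $K$. A second grand clique through both would supply at least $n/2$. So grand cliques share at most one point, and
\begin{equation}\label{deg}
|\Ga^0(x)|=j(x)(n-1)+\sum_{K\ni x}e_K.
\end{equation}
Also $m+1$ grand cliques through $x$ would contain more than $m(n-1)$ neighbours of $x$, so $j(x)\ge0$.

If $xy$ is loose, at most $m^2$ common neighbours are joined to both $x$ and $y$ by grand cliques. If $x$ and $y$ were good, \eqref{deg} would then give $\lambda\ls m^2$, which is false. Finally, if $Z=\emptyset$ there are no loose edges, so every $e_K$ is $0$ by \eqref{deg}. The lines and grand cliques then form a $2$-$(n^2,n,1)$ design, that is, an affine plane.
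\end{proof}

For good $x$ we write $Z_x=\Ga^0(x)$, so that $Z_x\subseteq Z$ and $|Z_x|\ls m^2$. For bad $z$ we write $U_z=\Ga^0(z)\cap Y$ and $A_z=\Ga^0(z)\cap Z$. Let $\cK_L$ be the set of grand cliques that miss the line $L$. A point off $L$ has exactly $m$ neighbours on $L$, and a clique contains at most one of them. So for good $x$,
\begin{equation}\label{t}
t_L(x):=|Z_x\cap L|=\#\{K\in\cK_L:x\in K\}.
\end{equation}

As in \cite{GKMP}, we use the point-clique incidence matrix $N$. Put $G^0=G-NN^T$. This is the adjacency matrix of the loose edges, with $j$ on the diagonal. Let $C=-PN$, with entries $c_{xK}=-g_K(x)$, and let $\Sigma=C^TC$. Since $GP=0$,
\begin{equation}\label{C}
NC^T=G^0P,\qquad CC^T=-PG^0P.
\end{equation}
The next lemma is a form of the classical argument for finding cliques (compare \cite{Metsch,BW}).

\begin{lemma}\label{dense}
If a set $S$ induces average degree $d\ge10m|S|^{1/2}$ in $\Ga$, then some grand clique contains at least $d/4$ points of $S$. In particular, no nonempty subset $S$ of a set $\Ga^0(y)$ has such an average degree.
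\end{lemma}

\begin{proof}
Note that $d\ge100m^2$. Pass to a subset $S'$ of minimum degree $d'\ge d/2$, let $x\in S'$ have degree $d'$, and put $T=\Ga(x)\cap S'$. At most $4\mu|S|/d'\le d'/2$ points of $T$ have more than $d'/4$ neighbours in $S'\setminus(T\cup\{x\})$. Any two of the others have at least $d'/2-2>\mu$ common neighbours, and so are adjacent. This gives a clique of order at least $d/4\ge25m^2$. The last assertion holds because $y$ has at most $\mu$ loose neighbours in a grand clique.
\end{proof}

\begin{lemma}\label{star}
For every point $z$ we have $\|\sum_{K\ni z}g_K\|\ls m$. If $z$ is bad, then $\Ga^0(z)$ has average degree at least $n/2$, and $j(z)\gs m$.
\end{lemma}

\begin{proof}
The inner product $\ip{R_K}{R_{K'}}$ is the squared Frobenius norm of the matrix obtained from $G_{KK'}$ by centring its rows and columns. So it is at most $\|G_{KK'}\|_F^2$. Each point of $K\setminus\{z\}$ has at most $2m^2$ neighbours in $\Ga(z)\setminus K$. Hence, for fixed $K\ni z$, these norms sum to at most $3m^2n$ over the other $K'\ni z$. It follows that $\|\sum_{K\ni z}R_K\|_F^2\le4m^3n$, and the first claim follows from \eqref{krein} and \eqref{rho}.

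Now let $z$ be bad and $S=\Ga^0(z)$. By \eqref{C}, $\|P1_S\|\le\|\sum_{K\ni z}g_K\|+j(z)\ls m$. By \eqref{G}, $1_S^TG1_S\ge n(|S|-\|P1_S\|^2)$. Since $|S|\ge n-1$, the average degree is at least $n/2$. Lemma \ref{dense} and \eqref{deg} now give $n/2<10m(2j(z)n)^{1/2}$.
\end{proof}

\begin{lemma}\label{size}
$|Z|=m^{4+o(1)}$.
\end{lemma}

\begin{proof}
Suppose first that $|Z|\le m^{4-\varepsilon}$ for a fixed $\varepsilon>0$. Take $z\in Z$ and a line $L\ni z$. Then $|U_z|\gs m^4$, and by \eqref{t} the members of $\cK_L$ cover $U_z$. So $|\cK_L|\gs m^2$. Only $\ls m^{2-\varepsilon}$ grand cliques have more than $n/2$ bad points, so some $K\in\cK_L$ has at least $n/3$ good points. Each of them has a loose neighbour in $L\cap Z$, whence $|L\cap Z|\ge n/(3\mu)\gs m$. Summing over the $k$ lines through $z$ gives $|Z|\gs m^4$, a contradiction.

Suppose next that $|Z|\ge m^{4+\varepsilon}$. Only $\ls m^8$ loose edges have a good end, while each bad point lies on $\gs m^4$ loose edges. So the loose edges within $Z$ contain a subgraph of minimum degree $\gs m^4$. A point $z$ of it starts $\gs m^8$ paths of length two in $Z$. Of these, $\ls m^7$ end in $\Ga(z)$, and at most $\mu$ end at any other point. Hence $|Z|\gs m^6$.

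For a clique $Q$ of order $4$, let $r(Q)$ be the number of its common loose neighbours. Let $p(Q)\le r(Q)^2$ be the number of ordered pairs of distinct non-adjacent points among them. We show that
\[ \sum_Qp(Q)\gs m^{20},\qquad \sum_Qr(Q)\ls m^{71/4},\qquad \sum_Qp(Q)r(Q)\ls m^{22}. \]
These are contradictory, since $(\sum p)^2\le(\sum pr)(\sum r)$. For non-adjacent $y,y'$ put $T(y,y')=\Ga^0(y)\cap\Ga^0(y')$, a set of size at most $\mu$. As $G$ is positive semidefinite,
\begin{equation}\label{psd}
1_S^TG1_S\ge(1_S^TG1_T)^2/(2m^4)\qquad\text{whenever }|T|\le m^2.
\end{equation}

By Lemma \ref{star}, $\sum_{a\sim b}|\Ga^0(a)\cap\Ga^0(b)|\gs m^{13}$. There are $\ls m^{10}$ terms, each at most $\lambda$, so $\gs m^{10}$ of them are $\gs m^3$. By Lemma \ref{dense}, each of the corresponding sets contains $\gs m^6$ non-adjacent pairs. So the sets $T(y,y')$ span $\gs m^{16}$ edges in all, and $\gs m^{12}$ of them span $\gs m^4$ edges each. Such a set has a subset $T$ of minimum degree $\gs m^2$. By \eqref{psd}, every $S\subseteq T$ with $|S|\gs m^2$ spans $\gs m^4$ edges. Choosing points one at a time, we find $\gs m^8$ cliques of order $4$ in $T$. This is the first estimate.

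For the second, fix $y$ and $a\in\Ga^0(y)$. By Lemma \ref{dense}, the $\ls m^3$ points of $\Ga(a)\cap\Ga^0(y)$ can be ordered so that each has $\ls m^{5/2}$ later neighbours. By the same lemma, those neighbours span $\ls m^{19/4}$ edges. Thus $\sum r(Q)\ls m^6m^4m^3m^{19/4}$.

For the third, fix $T=T(y,y')$ and $0<\theta\le1$. Let $S$ be the set of points with at least $\theta m^2$ loose neighbours in $T$. If $|S|>1600m^2\theta^{-4}$, then by \eqref{psd} the average degree of $S$ is at least $\theta^2|S|/4$. By Lemma \ref{dense}, a grand clique contains at least $\theta^2|S|/16$ points of $S$. They send more than $m^4\ge\mu|T|$ loose edges to $T$, which is impossible. So $|S|\le1600m^2\theta^{-4}$. Summing over dyadic $\theta$ gives $\sum_x|\Ga^0(x)\cap T|^4\ls m^{10}$, and summing over $y,y'$ gives the third estimate.
\end{proof}

We record some consequences. Let $mn+\Delta$ be the number of grand cliques, which is at most $2mn$. Put $d_K=|K\cap Y|$ and $\sigma_K=\sum_{z\in K}j(z)$. By \eqref{G},
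\begin{equation}\label{ZZ}
\sum_K|K\cap Z|^2\le1_Z^TG1_Z\ls m^7.
\end{equation}
Since $G_{YY}=N_YN_Y^T$, expanding gives $\sum_K(n-d_K)^2=\Delta n^2+1_Z^TG1_Z$. Counting incidences gives $\sum e_K=n\Delta+\sum j(z)$. Hence
\begin{equation}\label{Delta}
|\Delta|\ls m,\qquad \sum_Ke_K=\sum_zj(z)+\tO(m^4)=m^{5+o(1)}.
\end{equation}
The number of grand cliques disjoint from $K$ is
\begin{equation}\label{DK}
D_K=n-1+\Delta+(m-1)e_K+\sigma_K=n+\sigma_K+\tO(m^2).
\end{equation}
Only $\ls m^2$ grand cliques have $d_K<n/2$; we call these \emph{exceptional}. We call $K$ \emph{big} if $|K\cap Z|>m^{11/6}$. There are $\ls m^{19/6}$ big cliques, and all others have $\sigma_K\le m^{17/6}$.

For distinct $K,K'$ put $\iota=|K\cap K'|$. Let $\nu$ and $w$ be the numbers of grand cliques and of lines that miss both, and let $\ell$ be the number of loose edges between them. Call lines and grand cliques blocks. There are $n^2+n+\Delta$ blocks, and $n|K|-\sigma_K$ other blocks meet $K$. If $\iota=0$, then $|K||K'|-\ell$ blocks meet both $K$ and $K'$. If they meet in $z$, then $(|K|-1)(|K'|-1)-\ell+n-1-j(z)$ other blocks meet both. Inclusion-exclusion gives the first of the following formulas:
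\begin{equation}\label{pair}
\nu+w+\ell=(1-\iota)n+\sigma_K+\sigma_{K'}+\tO(m^2),\qquad w=n\Sigma_{KK'}+ke_Ke_{K'}/n.
\end{equation}
The second holds because the lines missing $K$ have indicator vector $(e_K/n)\one-Mg_K$.

\begin{lemma}\label{spec}
There is a $\Lambda\ls m$ such that the squares of the eigenvalues of $\Sigma$ exceeding $\Lambda$ have sum $\ls m^5$. Consequently $\|C\|^2\ls m^{5/2}$, $\|\Sigma\|_F^2\ls m^6$, and any $r$ columns of $\Sigma$ have total squared norm $\ls m^2r+m^5$.
\end{lemma}

\begin{proof}
Let $H$ be the matrix with columns $\rho_K/n$. As $\|C\|_F^2\le\sum e_K\ls m^5$, \eqref{rho} gives $\|H\|_F^2\ls m^3$. We claim that $\|H\|\ls m$. Substituting $a_K=\bar a_K-ng_K$ in $h_K$ writes $H$ as a sum of three matrices. The first is $C$ with its columns scaled by factors $\tO(1/m)$, and $\|C\|^2\le\|N\|^2\le mn$. The second has Frobenius norm $\ls m^{-2}\|C\|_F$. The third has entries bounded by $2c_{xK}^2$. Here $\sum_xc_{xK}^2\le e_K\ls m$. Also $\sum_Kc_{xK}^2\ls m$, because $\sum_{K\not\ni x}a_K(x)^2\le(G^3)_{xx}\ls m^7$. So all three have norm $\ls m$, and therefore $\|H^TH\|_F^2\ls m^5$.

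Next let $\mathcal G$ be the Gram matrix of the $R_K$. For $K\ne K'$ the entries of $G_{KK'}$ have sum $n(\iota-\Sigma_{KK'})+\beta|K||K'|\ls m^4$. Centring its rows and columns, we find
\[ \mathcal G_{KK'}=(m-2)n-n\Sigma_{KK'}+n(1-\iota)-\tau_{KK'}-\tau_{K'K}+\tO(m^2), \]
where $\tau_{KK'}=|K'|^{-1}\sum_{x\in K\setminus K'}a_{K'}(x)^2$. As $a_{K'}\le\mu$, we have $\tau_{KK'}\ls m^3$. By \eqref{g}, $\sum_{x\notin K'}a_{K'}(x)^2\ls m^8$, so $\sum_K\tau_{KK'}\ls m^6$. By \eqref{DK} there are $\ls m^7$ pairs with $\iota=0$. The diagonal entries of $\mathcal G$ are at most $m^2n$. Hence
\[ \mathcal G\preceq(m-2)nJ+m^{5+o(1)}I+E,\qquad\|E\|_F^2\ls m^{13}. \]
By \eqref{krein} and \eqref{rho}, $\Sigma\preceq2(m/n)^2\mathcal G+2H^TH$. We use this on $\one^\perp$, where $J$ vanishes. In the remaining direction $C\one=Pj$, so $\|C\one\|^2/\|\one\|^2\ls m^2$. Altogether $\Sigma\preceq m^{1+o(1)}I+E'$ with $\|E'\|_F^2\ls m^5$. Weyl's inequality gives the first claim. The others follow from it, since $\operatorname{tr}\Sigma\ls m^5$.
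\end{proof}

Put $B=G^0_{YZ}$. Its rows are $B_x=1_{Z_x}$, and $F=BB^T$ has entries $F(x,x')=|Z_x\cap Z_{x'}|$. Let $a^0_K(z)\le\mu$ be the number of loose neighbours of $z$ in $K$. Sorting the common neighbours of $x$ and $z$ as in Lemma \ref{basic}, we get
\begin{equation}\label{through}
\sum_{K\ni x}a^0_K(z)\ge2n/3\qquad(x\in Y,\ z\in Z_x).
\end{equation}

\begin{lemma}\label{small}
For every $S\subseteq Z$,
\[ \|B1_S\|^2\ls m^4|S|+m^2|S|^2,\qquad\sum_{z\in S,\,z'\in Z}|U_z\cap U_{z'}|^2\ls m^{10}|S|^{1/2}. \]
In particular, every row of $F\circ F$ has sum $\ls m^6$, and $\|F\|_F^2=\|B^TB\|_F^2\ls m^{12}$.
\end{lemma}

\begin{proof}
Put $R_{KK'}=n^{-2}\sum_{z\in S}a^0_K(z)a^0_{K'}(z)$. By \eqref{through}, $|Z_x\cap S|\le8\sum R_{KK'}$, where the sum is over distinct $K,K'$ through $x$. Two grand cliques meet at most once, so Cauchy--Schwarz gives $\|B1_S\|^2\le64m^2\|R\|_F^2$. Also
\[ n^{-2}\sum_Ka^0_K(z)a^0_K(z')\le n^{-2}(G^3)_{zz'}\ls G_{zz'}+1. \]
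So $\|R\|_F^2\ls m^2|S|+|S|^2$, which proves the first bound. Taking $S=Z_x$ gives the bound on the rows of $F\circ F$. Finally, the second sum equals
\[ \sum_x\ip{B1_{Z_x\cap S}}{B1_{Z_x}}\ls\sum_xm^5|Z_x\cap S|^{1/2}\ls m^{10}|S|^{1/2}.\qedhere \]
\end{proof}

Let $\cE$ be the set of ordered loose edges within $Z$, and put
\[ \mathcal T=\sum_{(z,z')\in\cE}|U_z\cap U_{z'}|. \]
The next three lemmas show that $\mathcal T$ is large. Put $\alpha=(NC^T)_{ZZ}$, so that $\alpha_{zz'}=\sum_{K\ni z}c_{z'K}$. By Lemmas \ref{star} and \ref{size}, $\|\alpha\|_F^2\ls m^6$.

\begin{lemma}\label{edges}
We have $|\cE|\ls m^6$, $\|G^0\|\ls m^3$, and $\mathcal T=n\sum_{\cE}(1-2\alpha_{zz'})+\tO(m^{35/4})$.
\end{lemma}

\begin{proof}
Let $(z,z')\in\cE$. Up to $\tO(m^2)$, the quantity $n\alpha_{zz'}$ counts the common neighbours of $z$ and $z'$ which lie in a grand clique with $z$. Hence
\[ |\Ga^0(z)\cap\Ga^0(z')|=n(1-\alpha_{zz'}-\alpha_{z'z})+\tO(m^2). \]
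We must discard the bad common neighbours. Order $Z$ by increasing $|A_z|$. Each $z$ then has $d\le|\cE|^{1/2}$ later points in $A_z$, and by Lemma \ref{dense} they span at most $10md|\cE|^{1/4}$ edges. As $|\cE|\ls m^7$ by \eqref{ZZ}, there are $\ls m^{11/4}|\cE|$ loose triangles in $Z$. So
\[ \mathcal T=n\sum_\cE(1-2\alpha_{zz'})+\tO(m^{11/4}|\cE|). \]
Now $\mathcal T\ls m^6|\cE|^{1/2}$ by Lemma \ref{small}, and $|\sum_\cE\alpha_{zz'}|\ls m^3|\cE|^{1/2}$. Therefore $|\cE|\ls m^6$. Finally $\|G^0_{ZZ}\|_F^2\ls m^6$ and $\|B\|^2\le\max|U_z|\max|Z_x|\ls m^6$.
\end{proof}

\begin{lemma}\label{omega}
Let $\Omega$ be the sum of $\alpha_{zy}$ over the ordered pairs of distinct bad points that lie in a common grand clique. Then $\Omega\ge-\tO(m^{6-1/12})$.
\end{lemma}

\begin{proof}
Let $\cM$ be the set of ordered pairs of distinct grand cliques which meet in a bad point, so that $|\cM|\ls m^6$. Let $\pi(z,K)$ be the number of grand cliques through $z$ that are disjoint from $K$. For $z\notin K$,
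\begin{equation}\label{xi}
\xi_K(z)=1-j(z)-\pi(z,K)+a^0_K(z).
\end{equation}
Write $\Omega=\sum_K\sum_{z\ne y\in K\cap Z}\sum_{K'\ni z}c_{yK'}$. By \eqref{ZZ} the terms with $K'=K$ contribute $\tO(m^5)$. In the others we use $nc_{yK'}\ge\xi_{K'}(y)$ and \eqref{xi}, and we add the contributions of $(K,K')$ and $(K',K)$. Every loose edge has a bad end, so with \eqref{pair} this gives
\[ 2n\Omega\ge\sum_\cM(\ell-\sigma_K-\sigma_{K'})-2\Xi-\tO(m^8)\ge-\sum_\cM(\nu+w)-2\Xi-\tO(m^8), \]
where $\Xi=\sum_{(K,K')\in\cM}\sum_{y\in K\cap Z}\pi(y,K')$. Put $\Psi=\sum_{z\in Z}\sum_K\pi(z,K)^2$. Then $\sum_\cM\nu\le\Psi$. In $\Xi$ each $\pi(y,K')$ has coefficient at most $m$, and by \eqref{ZZ} the coefficients have sum $\ls m^8$. So $\Xi\ls m^{9/2}\Psi^{1/2}$. It is therefore enough to show that $\sum_\cM w$ and $\Psi$ are $\ls m^{53/6}$.

By \eqref{pair}, the pairs in $\cM$ with no big member contribute $\ls m^{53/6}$ to $\sum(\nu+w)$. By Lemma \ref{spec}, the big columns of $\Sigma$ have total squared norm $\ls m^{31/6}$. So by \eqref{pair} the other pairs contribute $\ls nm^3m^{31/12}+m^8$ to $\sum w$, which is small enough.

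Let $q_K\ls m^{19/6}$ be the number of big cliques disjoint from $K$. By \eqref{ZZ} and \eqref{DK}, $\sum_{z,K}\pi(z,K)=\sum_K|K\cap Z|D_K\ls m^8$. Splitting $\pi$ according to whether the clique through $z$ is big, we get
\[ \Psi\ls m^8+m^{53/6}+\sum_Kq_K^2. \]
Counting from the side of $K$ with \eqref{deg} gives
\[ \sum_{z\in Z}a^0_K(z)\le ne_K+\sum_{K'}e_{K'}+\sum_{z\in K\cap Z}|A_z|. \]
Summing \eqref{xi} over $Z\setminus K$ and using \eqref{g} and \eqref{Delta}, we obtain
\[ m^{11/6}q_K\le\sum_{z\in Z}\pi(z,K)\le\tO(m^4)+n|(C^T1_Z)_K|+\sum_{z\in K\cap Z}|A_z|. \]
Here $\|C^T1_Z\|^2\ls m^{13/2}$ by Lemma \ref{spec}. The last term has sum at most $m|\cE|\ls m^7$ over all $K$. Hence
\[ \sum_Kq_K^2\ls m^{-11/3}(m^{12}+m^{25/2})+m^{19/6}m^{-11/6}m^7\ls m^{53/6}.\qedhere \]
\end{proof}

The next lemma rests on the fact that $\xi_K(x)$ is an integer.

\begin{lemma}\label{many}
We have $\mathcal T\gs m^9$ and $\|C_Y\|_F^2\ls m^3$.
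\end{lemma}

\begin{proof}
Let $D$ be the diagonal matrix with diagonal $1_Z$, and put $\Pi=(I-P)_{ZZ}=(G_{ZZ}-\beta J)/n$. By Lemma \ref{basic}, $G^0=DG^0+G^0D-DG^0D$. With \eqref{C} this gives
\[ \|C_Y\|_F^2=-\operatorname{tr}\big(G^0P(I-D)P\big)=\ip{G^0_{ZZ}}{\Pi-\Pi^2}-2\ip\alpha\Pi. \]
Since $G^0$ and $G$ are nonnegative,
\[ n\ip{G^0_{ZZ}}{\Pi^2}\ge-(2\beta/n)\one^TG^0_{ZZ}G_{ZZ}\one\ge-\tO(m^5). \]
Also $\beta|\ip\alpha J|\ls m^5$ and $m|\operatorname{tr}\alpha|\ls m^4$. Therefore
\begin{equation}\label{up}
n\|C_Y\|_F^2\le\sum_\cE(1-2\alpha_{zz'})+m\sum_zj(z)-2\Omega+\tO(m^5).
\end{equation}
By Lemmas \ref{edges} and \ref{omega} the right side is $\ls m^6$, which is the second claim.

Now fix $K$ and put $\theta=\beta e_K\ls1/m$. We have $\xi_K^2\ge-\xi_K$ everywhere, with surplus $e_K(e_K-1)$ on $K$. Since $g_K\perp\one$, \eqref{g} gives
\[ n^2\sum_{x\in Y}c_{xK}^2\ge d_Ke_K(e_K-1)+(1-2\theta)\big(\theta|Y|+n(C^T1_Z)_K\big). \]
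We sum over $K$, using $\sum_K|(C^T1_Z)_K|\ls m^{21/4}$, and obtain
\[ n\|C_Y\|_F^2\ge\sum_Ke_K^2+m\sum_Ke_K-\tO(m^{21/4}). \]
Comparing with \eqref{up} and using \eqref{Delta} and Lemma \ref{omega},
\[ \sum_\cE(1-2\alpha_{zz'})\ge\sum_Ke_K^2-\tO(m^{6-1/12}). \]
By \eqref{Delta} and Cauchy--Schwarz, $\sum e_K^2\gs m^6$. Lemma \ref{edges} completes the proof.
\end{proof}

We next show that the third moment of $F$ comes almost entirely from pairs of points in a grand clique. Let $F_K$ be the submatrix of $F$ on $K\cap Y$, and let $F_K^c$ be obtained from it by centring rows and columns. Let $\bar B_K$ be the mean of the $B_x$ with $x\in K\cap Y$, or $0$ if $d_K=0$.

\begin{lemma}\label{third}
There are numbers $0\le f_K\ls m$ with the following property. The sum of $F(x,x')^3$ over distinct good $x,x'$ which lie in no common grand clique, or which lie in some $K$ and have $F(x,x')\ge2f_K$, is $\ls m^{13-1/8}$. Moreover $\sum_K\|F_K^c\|_F^2\ls m^{12-1/12}$.
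\end{lemma}

\begin{proof}
Let $Q$ be the projection onto the eigenspaces of $C_ZC_Z^T$ with eigenvalue at most $m^{5/4}$. Put $C_1=QC_Z$ and $C_2=C_Z-C_1$. By interlacing and Lemma \ref{spec},
\[ \|C_1\|^2\le m^{5/4},\qquad\|C_2^TC_2\|_F^2\ls m^5,\qquad\|C_2\|_F^2\ls m^{15/4}. \]
Let $\gamma_K$ be the columns of $C_1$, and put $f_K=\|\gamma_K\|^2\le e_K$. By \eqref{C}, the matrix $\tilde B=N_YC_1^T$ equals $BP_{ZZ}Q$, and $B-\tilde B=B\Pi+N_YC_2^T$, with $\Pi$ as in Lemma \ref{many}.

We have $0\preceq\Pi\preceq I$, and $\|\Pi\|_F^2\ls m$ by \eqref{ZZ}. So $\|B\Pi\|_F^2\le\|B^TB\|_F\|\Pi\|_F\ls m^{13/2}$. For $v\perp\one$ we have $\|N^Tv\|^2=v^T(G-G^0)v\ls m^3\|v\|^2$. Also $\|C_2N^T\one\|\le\|PG^0\one\|\ls m^3n$. Hence $\|NC_2^T\|_F^2\ls m^3\|C_2\|_F^2+m^6$, and
\begin{equation}\label{err}
\|B-\tilde B\|_F^2\ls m^{27/4}.
\end{equation}

Consider the tensors
\[ T=\sum_{x\in Y}B_x^{\otimes3},\qquad\tilde T=\sum_{x\in Y}\tilde B_x^{\otimes3},\qquad T_*=\sum_Kd_K\gamma_K^{\otimes3}. \]
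Then $\|T\|^2=\sum F(x,x')^3$. The tensor $\tilde T$ arises from $T$ by applying the contraction $QP_{ZZ}$ to each factor. Doing this one factor at a time, and using Lemma \ref{small} and \eqref{err}, we get
\[ \|T-\tilde T\|^2\le9\Big\|\sum_x(B_x-\tilde B_x)\otimes B_x\otimes B_x\Big\|^2\le9\|B-\tilde B\|_F^2\,\|F\circ F\|\ls m^{51/4}. \]
Two grand cliques meet at most once. So $\tilde T-T_*$ is the image under $C_1^{\otimes3}$ of a $0$-$1$ tensor with at most $m^3n^2$ ones, and $\|\tilde T-T_*\|^2\ls m^{51/4}$ as well.

Next, $C_1^TC_1=\Sigma-C_Y^TC_Y-C_2^TC_2$. By Lemmas \ref{spec} and \ref{many}, the last two matrices have squared Frobenius norm $\ls m^{11/2}$. So do the big rows and columns of $\Sigma$. By \eqref{pair}, the other off-diagonal entries of $\Sigma$ are $\tO(1)$. All entries of these matrices are $\tO(m)$, so
\[ \sum_{K\ne K'}|\ip{\gamma_K}{\gamma_{K'}}|^3\ls\|\Sigma\|_F^2+m\cdot m^{11/2}\ls m^{13/2}. \]
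Thus $\|T_*\|^2=\sum d_K^2f_K^3+\tO(m^{25/2})\ls m^{13}$, and
\begin{equation}\label{cube}
\sum_{x,x'}F(x,x')^3\le\sum_Kd_K(d_K-1)f_K^3+\tO(m^{13-1/8}).
\end{equation}

The vector $d_K(\bar B_K-\gamma_K)$ is row $K$ of $N_Y^T(B-\tilde B)+(N_Y^TN_Y-\operatorname{diag}(d_K))C_1^T$. Its norm $r_K$ therefore satisfies $\sum r_K^2\ls mn\cdot m^{27/4}+m^8m^{5/4}\ls m^{43/4}$. Summing over distinct $x,x'\in K\cap Y$, we have
\[ \Big|\sum(F(x,x')-f_K)\Big|\le2nf_K^{1/2}r_K+r_K^2+\tO(m^5), \]
and the total of this over all $K$ is $\ls m^{11-1/8}$. Now insert in \eqref{cube} the identity
\[ F^3=f_K^3+3f_K^2(F-f_K)+(F-f_K)^2(F+2f_K) \]
for the pairs lying in $K$. We conclude that the sum of $F^3$ over the pairs in no grand clique, plus the sum of $(F-f_K)^2(F+2f_K)$ over the other pairs, is $\ls m^{13-1/8}$. This proves the first claim.

It also gives $\sum|F-f_K|^3\ls m^{13-1/8}$ over the $\ls m^{10}$ pairs lying in grand cliques. By H\"older's inequality, $\sum(F-f_K)^2\ls m^{12-1/12}$. The terms with $x=x'$ add only $\ls m^{11}$, and $\|F_K^c\|_F\le\|F_K-f_KJ\|_F$.
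\end{proof}

For $z,z'\in Z$ and $x\in Y$ put
\[ p_{zK}=|U_z\cap K|/n,\qquad\omega_x(z,z')=\sum_{K\ni x}p_{zK}p_{z'K}. \]
Call $(x,x',z_1,z_2,z_3)$ a \emph{weak quintuple} if $x,x'$ are distinct good points, $z_1,z_2,z_3\in Z_x\cap Z_{x'}$, and $\omega_x(z_1,z_3)<m^{-9/8}$. We count these in two ways.

\begin{lemma}\label{few}
There are $\ls m^{13-1/24}$ weak quintuples.
\end{lemma}

\begin{proof}
By Lemma \ref{third} we may assume that $x,x'$ lie in a grand clique $K$ and that $F(x,x')\ls m$. The exceptional $K$ then account for $\ls m^{11}$ quintuples. There are $\ls m$ choices for $z_2$, so it suffices to bound the number of $(x,x',z_1,z_3)$ by $\tO(m^{12-1/24})$.

Put $S_K=\sum_{x\in K\cap Y}B_xB_x^T$ and $S_K'=S_K-d_K\bar B_K\bar B_K^T$. Then $\|S_K\|_F=\|F_K\|_F$ and $\|S'_K\|_F=\|F_K^c\|_F$. If $K$ is not exceptional, the number of $x'\in K\cap Y$ with $z_1,z_3\in Z_{x'}$ is
\[ S_K(z_1,z_3)\le2np_{z_1K}p_{z_3K}+|S_K'(z_1,z_3)|. \]
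We sum this over $x$, over $K\ni x$, and over $z_1,z_3\in Z_x$ with $\omega_x(z_1,z_3)<m^{-9/8}$. The first term contributes $\ls m^6m^4nm^{-9/8}\ls m^{12-1/8}$. The second contributes at most $\sum_K\|F_K\|_F\|F_K^c\|_F$. Since $\sum\|F_K\|_F^2\ls m^{12}$ by Lemma \ref{small}, Lemma \ref{third} gives
\begin{equation}\label{FF}
\sum_K\|F_K\|_F\|F_K^c\|_F\ls m^{12-1/24}.
\end{equation}
This proves the lemma.
\end{proof}

For the lower bound we use the lines of the net. Call $L$ \emph{short} if $|L\cap Z|\le2|Z|/n$, and \emph{long} otherwise. We have
\[ \sum_L(|L\cap Z|-|Z|/n)^2=n\|P1_Z\|^2\ls m^7,\qquad|\cK_L|=\Delta+\sum_{z\in L}j(z). \]
So short lines have $|L\cap Z|\ls m$ and $|\cK_L|\ls m^2$. Over the long lines, $\sum|\cK_L|\ls m^7$ and $\sum|\cK_L|^2\ls m^9$. Also, by \eqref{t},
\begin{equation}\label{LK}
\sum_{z\in L\cap Z}p_{zK}=\frac1n\sum_{x\in K\cap Y}t_L(x)\le1_{\cK_L}(K)+|\cK_L|/n.
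\end{equation}

\begin{lemma}\label{rich}
There are $\gs m^{12}$ tuples $(x,z,z',z_1,z_2)$ such that $x$ is good, the other four points lie in $Z_x$, the points $z,z_1,z_2$ are distinct and lie on a short line, $z\in A_{z'}$, and $|A_{z'}|\ls m^2$.
\end{lemma}

\begin{proof}
Let $S$ be the set of bad points with $|A_z|>m^{2+\eta}$. Then $|S|\ls m^{4-\eta}$. By Lemmas \ref{small} and \ref{edges}, the edges meeting $S$ contribute $\ls m^{9-\eta/4}$ to $\mathcal T$. If $\eta$ tends to $0$ slowly enough, Lemma \ref{many} leaves $\gs m^9$ triples $(x,z,z')$ with $z,z'\in Z_x\setminus S$ and $z'\in A_z$.

Let $r(x,z)$ be the number of these triples that begin with $x,z$. Lemma \ref{small}, applied to the sets $A_z$, gives $\sum r(x,z)^2\ls m^{10}$. There are $\ls m^8$ pairs with $z\in Z_x$. So there is a set $\mathcal B$ of $\gs m^8$ pairs with $r(x,z)\gs m$. It is enough to prove that
\[ \mathcal R:=\sum_{(x,z)\in\mathcal B}\ \sum_{L\ni z\text{ short}}t_L(x)(t_L(x)-1)\gs m^{11}, \]
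since the terms with $t_L(x)\le2$ contribute only $\ls m^{10}$.

Let $\psi_{zK}$ be the set of $x\in K$ with $(x,z)\in\mathcal B$. Let $s_K^*(z)$ be the number of short lines through $z$ that miss $K$. Let $v_{zK}$ be the indicator of the bad points other than $z$ on these lines. By \eqref{t},
\[ \mathcal R=\sum_{z,K}|\psi_{zK}|\ip{\bar B_K}{v_{zK}}+\sum_{z,K}\Big\langle\sum_{x\in\psi_{zK}}(B_x-\bar B_K),\,v_{zK}\Big\rangle. \]
We have $\sum\|v_{zK}\|^2\le\sum_{L\text{ short}}|L\cap Z|^2|\cK_L|\ls m^{10}$. Also
\[ \sum_z\Big\|\sum_{x\in\psi_{zK}}(B_x-\bar B_K)\Big\|^2\le\sum_{x,x'\in K\cap Y}F(x,x')|F_K^c(x,x')|. \]
So by \eqref{FF} and Cauchy--Schwarz, the second sum in $\mathcal R$ is $\tO(m^{11-1/48})$.

If $L$ misses $K$, every good point of $K$ has a loose neighbour on $L$, and $z$ serves for at most $\mu$ of them. Hence $\ip{\bar B_K}{v_{zK}}\ge s_K^*(z)/2$ unless $K$ is exceptional. By \eqref{through},
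\[ \sum_{z,K}|\psi_{zK}|s_K(z)=\sum_{(x,z)\in\mathcal B}\sum_{K\ni x}s_K(z)\ge|\mathcal B|n/2\gs m^{11}. \]
As $s_K(z)\ls m^2$, the exceptional $K$ contribute $\ls m^9$ to this sum. By \eqref{LK}, the long lines contribute at most $\sum_{L\text{ long}}|\cK_L|(n+|\cK_L|)\ls m^{10}$. So the first sum in $\mathcal R$ is $\gs m^{11}$.
\end{proof}

\begin{lemma}\label{lots}
There are $\gs m^{13}$ weak quintuples.
\end{lemma}

\begin{proof}
Start from the tuples of Lemma \ref{rich}, and let $L$ denote the line through $z,z_1,z_2$. We discard three classes of tuples.

First discard those with $|A_{z'}\cap L|>m^\eta$. Given $z'$, two points of $A_{z'}$ lie on at most one line, so there are $\ls m^{4-\eta}$ choices for $(L,z)$. There are then $\ls m^2$ choices for $(z_1,z_2)$, and at most $\mu$ for $x$. So we lose $\ls m^{12-\eta}$ tuples. We let $\eta$ tend to $0$ slowly enough that $\gs m^{12}$ remain.

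For a remaining pair $(L,z')$ we have $z'\notin L$. Unless $y\in A_{z'}$, a bad point $y$ of $L$ has $|U_y\cap U_{z'}|\le2m^2$. So by \eqref{t},
\[ \sum_{K\in\cK_L}p_{z'K}=\frac1n\sum_{y\in L\cap Z}|U_y\cap U_{z'}|\ls1. \]
Second, discard the tuples for which
\[ W:=\sum_{K\in\cK_L,\ K\ni x}p_{z'K}\ge m^{-1/4}. \]
Each $p_{z'K}$ is $\ls1/m$. So for such an $x$, the sum of $p_{z'K}p_{z'K'}$ over distinct $K,K'\in\cK_L$ through $x$ is at least $m^{-1/2}/2$. Two grand cliques meet at most once, so there are $\ls m^{1/2}$ such $x$ for each $(L,z')$. There are at most $k|\cE|\ls m^9$ choices for $(L,z,z')$. So we lose $\ls m^{23/2}$ tuples.

Third, discard the tuples with $\omega_x(z_1,z')\ge m^{-9/8}$. Since $\sum_{K\ni x}p_{z'K}\le2$, \eqref{LK} gives
\[ \sum_{y\in L\cap Z}\omega_x(y,z')\le W+2|\cK_L|/n\ls m^{-1/4}. \]
There are at most $\lambda|\cE|\ls m^9$ choices for $(x,z,z')$, and $\ls m^2$ for $z_2$, which fixes $L$. By the last display there are then $\ls m^{7/8}$ choices for $z_1$. So we lose $\ls m^{12-1/8}$ tuples.

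Thus $\gs m^{12}$ tuples survive. Each quadruple $(x,z_1,z_2,z')$ arises from at most $m^\eta$ of them, so we have $\gs m^{12}$ quadruples. They involve only $\ls k|\cE|m^2\ls m^{11}$ triples $(z_1,z_2,z')$. By Cauchy--Schwarz there are $\gs m^{13}$ pairs of quadruples with the same triple and distinct first entries $x,x'$. Each gives a weak quintuple $(x,x',z_1,z_2,z')$.
\end{proof}

We can now assemble the argument.
\begin{itemize}
\item By Lemma \ref{basic}, a net which cannot be completed has bad points.
\item By Lemmas \ref{star} and \ref{size}, there are $m^{4+o(1)}$ of them, each with $j(z)\gs m$.
\item By Lemma \ref{many}, there are $\gs m^9$ loose triangles with one good and two bad points.
\item Lemmas \ref{rich} and \ref{lots} turn these into $\gs m^{13}$ weak quintuples.
\item By Lemma \ref{few}, there are only $\ls m^{13-1/24}$ weak quintuples.
\end{itemize}
This contradiction proves Theorem \ref{new}.\hfill$\square$

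\bigskip
\noindent{\bf Proof of Corollary \ref{cor}}

A set of $N(n)$ mutually orthogonal Latin squares gives a net of deficiency $m=n-1-N(n)$. If there is no projective plane of order $n$, this net cannot be completed. Theorem \ref{new}, in which we may assume $\delta<1$, gives $m\ge(n/c)^{1/(3-\delta)}$. Any $\varepsilon$ with $0<\varepsilon<1/(3-\delta)-1/3$ will do.\hfill$\square$

\section{Concluding remarks}

We have not computed a value of $\delta$, and the value given by this proof would be small. By Bruen's examples and Theorem \ref{new}, the optimal exponent in the completion theorem is at least $2$ and strictly less than $3$. Determining it remains open.

The proofs of Theorem \ref{old} in \cite{Metsch} and of its analogues in \cite{GKMP,KLMP} use only the parameters of the graph. Ours also uses the lines of the net, in the lower bound of Lemma \ref{size} and in Lemmas \ref{rich} and \ref{lots}. It therefore does not show that every strongly regular graph with these parameters is geometric.

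Parameters alone cannot take the exponent below $8/3$. The affine half spin graph $VD_{5,5}(q)$ (see \cite{BVM}) has the parameters of $\Ga$ with $n=q^8$ and $m=q^3+1$, and has no clique of order $n$. We do not know whether it arises from a net.

\end{document}
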